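\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\pad}{\mathsf{pad}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Walk}{\mathsf{Walk}}
\newcommand{\Hard}{\mathsf{Hard}}
\newcommand{\Wait}{\mathsf{Wait}}
\newcommand{\LG}{\widehat{G}}
\newcommand{\pda}{\textsc{pda}}
\newcommand*{\qed}{\mbox{}\nolinebreak\hfill$\Box$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newenvironment{example}{\begin{ex}\rm}{\end{ex}}
\newenvironment{proof}{\noindent{\em Proof.}}{\qed\bigskip}

\begin{document}
\title{Intermediate Exponents for\\ Context-Free Language Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a fixed context-free language~$L$, the $L$-reachability problem asks whether two given vertices of a labeled graph are joined by a walk spelling a string of~$L$.
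Koutris and Deep asked whether its complexity can have an exponent other than~$1$, $2$, and~$3$.
We prove, without any hypothesis, that exponents can be scaled: if~$\alpha$ is the exponent of a context-free language with respect to the number of edges, then so is~$\max(1,\gamma\alpha)$, for each limit computable~$\gamma\in(0,1]$.
Hence, the exponents are dense in the interval between~$1$ and their supremum.
Under the Orthogonal Vectors hypothesis, each limit computable number in~$[1,2]$ is the exponent of a linear language.
For combinatorial algorithms, under the clique hypothesis, each limit computable number in~$(1,3]$ occurs.
We also obtain intermediate exponents with respect to the number of vertices, and for the all-pairs problem on sparse graphs.
\end{abstract}

\section{Introduction}

Let~$L$ be a fixed context-free language. In the \emph{$L$-reachability problem} we are given a directed graph whose edges are labeled by letters, with two vertices~$s$ and~$t$, and we have to decide whether some walk from~$s$ to~$t$ spells a string of~$L$.
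The problem arises in the evaluation of recursive database queries~\cite{Yan90} and in many static analyses of programs~\cite{Rep98}.
On graphs with~$n$ vertices and~$m$ edges, it can be solved in time~$O(m)$ if~$L$ is regular, $O(nm)$ if~$L$ is linear, and~$O(n^3)$ in general~\cite{Yan90}.
The cubic bound has been studied through conditional lower bounds~\cite{CCP18} and through connections with two-way pushdown automata~\cite{CMS22}, recently extended to problems above the cubic level~\cite{BCM26}.

These investigations mainly concern the hardest languages.
Koutris and Deep~\cite{KD23} proposed to determine the exponent of the running time for each single language.
For the version in which \emph{all pairs} of vertices have to be examined, they found a dichotomy: under a standard hypothesis, the optimal time of combinatorial algorithms is either quadratic or cubic in~$n$.\footnote{%
An algorithm is informally called \emph{combinatorial} if it does not rely on fast matrix multiplication. If such methods are allowed, then~\cite{KD23} also lists running times that depend on the matrix multiplication exponent.}
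For a single pair of vertices, which they call the \emph{on-demand} problem, they obtained tight bounds for several grammars, in terms of both~$n$ and~$m$.
All these bounds are linear, quadratic, or cubic, and they asked whether intermediate exponents are possible.
To the best of our knowledge, the question has remained open.

In this paper we answer it by showing that the set of exponents has no gaps.
Our starting point is an idea used by Pighizzini to obtain languages accepted with a slowly growing number of turns~\cite{Pig26}.
The instances of an expensive test are attached to a long and rigid string, and each input in which that string contains a mistake is accepted outright.
Finding a mistake costs one turn. Hence, the expensive test is needed only on inputs that are much longer than the part which is tested.\footnote{%
The idea builds on earlier constructions in~\cite{LSH65,Har67,Gab84}.}

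Two obstacles appear when strings are replaced by graphs.
First, a small graph can spell exponentially many correctly padded strings, so padding alone does not limit the work.
Second, the general algorithm that looks for a walk with a mistake takes quadratic time, which would hide all the exponents below~$2$.
We overcome both obstacles by requiring the padded string to be \emph{repeated}.
After the preliminaries in Section~\ref{sec:prel}, in Section~\ref{sec:periodic} we prove that a graph without mistakes then splits into disjoint parts, one for each padded string, and that mistakes and parts can be found in linear time.

In Section~\ref{sec:linear} we give a first application.
For each limit computable~$\gamma\in(0,1]$ we present a linear language whose reachability problem takes time about~$mn^\gamma$.
On sparse graphs this is optimal \emph{for all algorithms}, unless the Orthogonal Vectors hypothesis, and so the Strong Exponential Time Hypothesis, fails.
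On dense graphs it is optimal for combinatorial algorithms, under the usual hypothesis on triangle detection.

\smallskip

The second part of the paper deals with arbitrary context-free languages.
In Section~\ref{sec:hierarchy} we prove our main result: the exponent of any language can be multiplied by~$\gamma$, as long as the product is at least~$1$.
This result needs no hypothesis, so it does not depend on what the best algorithm for the hardest language turns out to be.
It implies that either all context-free reachability problems have exponent~$1$, or the exponents are dense in a nontrivial interval.
Hypotheses are used only to give numerical values to the exponents.
For combinatorial algorithms, under the clique hypothesis, the interval is the whole of~$[1,3]$.
In Section~\ref{sec:allpairs} we extend the construction to all pairs of vertices, showing that the dichotomy of Koutris and Deep has no counterpart with respect to the number of edges.

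\smallskip

We borrow some further ideas.
Aaronson, Grier, and Schaeffer padded context-free languages with machine computations to obtain limit computable exponents in quantum query complexity~\cite{AGS19}.
Vyalyi proved that, for languages which need not be context free, reachability can be made equivalent to any problem under disjunctive reductions in nondeterministic logarithmic space~\cite{Vya12}. Our reduction of a graph to a list of small instances follows that pattern.
Graphs designed to avoid the easy part of a union appear in~\cite{RV15}.
Simulating a walk by repeatedly scanning a list of edges, with vertex names on the pushdown store, is in the spirit of~\cite{Gre73,CMS22}.

Some open questions are collected in Section~\ref{sec:conclu}.

\section{Preliminaries}
\label{sec:prel}

For basic facts on context-free languages and pushdown automata (\pda s) we refer to~\cite{HU79}.
The length and the reversal of a string~$x$ are denoted by~$|x|$ and~$x^R$.
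A \pda\ is \emph{one-turn} if it never increases the height of its store after having decreased it. These devices accept exactly the linear languages~\cite{GS66}.

Graphs are finite and directed, and each edge is labeled by one letter of a fixed alphabet.
We write~$n$ and~$m$ for the numbers of vertices and edges. As in~\cite{KD23}, we suppose that there are no isolated vertices. Hence, $n\leq 2m$ and~$m=O(n^2)$.
Walks may repeat vertices and edges. The \emph{label} of a walk is the string that it spells.
In the \emph{all-pairs} $L$-reachability problem, we have to list all pairs~$(s,t)$ such that some walk from~$s$ to~$t$ has its label in~$L$.

Algorithms are deterministic and run on a random access machine with words of logarithmic length.
The letter~$\eta$ denotes a positive real. Hidden constants may depend on~$\eta$ and on the language.

\begin{definition}
The \emph{sparse exponent} and the \emph{dense exponent} of a context-free language~$L$ are, respectively,
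\begin{eqnarray*}
\sigma(L)&=&\inf\{\alpha\geq 1\mid\mbox{$L$-reachability is solvable in time }O(m^\alpha)\}\,,\\
\delta(L)&=&\inf\{\alpha\geq 2\mid\mbox{$L$-reachability is solvable in time }O(n^\alpha)\}\,.
\end{eqnarray*}
\end{definition}
The lower limits~$1$ and~$2$ account for the size of the input.

The conditional results refer to the following hypotheses, each stated for every~$\eta>0$.
\begin{description}
\item[Orthogonal Vectors.] No algorithm decides in time~$O(N^{2-\eta}d^{O(1)})$ whether there are orthogonal vectors~$a\in A$ and~$b\in B$, given two sets $A,B\subseteq\{0,1\}^d$ of~$N$ vectors.
This follows from the Strong Exponential Time Hypothesis~\cite{Wil05}.
\item[Triangle.] No combinatorial algorithm detects a triangle in an undirected graph with~$N$ vertices in time~$O(N^{3-\eta})$.
This is equivalent to the corresponding hypothesis on Boolean matrix multiplication~\cite{VW18}.
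\item[Clique.] For each~$k\geq 3$, no combinatorial algorithm detects a $k$-clique in time~$O(N^{k-\eta})$.
\end{description}
Our reductions consist of graph searches, operations on tries, and elementary dynamic programming. So they turn combinatorial algorithms into combinatorial algorithms.

We will make use of these known results:

\begin{theorem}[\cite{Yan90,KD23}]
\label{th:known}
All-pairs $L$-reachability has a combinatorial algorithm running in time~$O(n^3)$ if~$L$ is context free, and in time~$O(nm)$ if~$L$ is linear.
Under the Clique hypothesis, for no~$\eta>0$ does a combinatorial algorithm solve $D_2$-reachability in time~$O(m^{3-\eta})$, where~$D_2$ is the Dyck language with two pairs of brackets.
\end{theorem}

A real number is \emph{limit computable} if it is the limit of a computable sequence of rationals.
All computable reals have this property, as do some noncomputable ones.
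From now on, $\gamma\in(0,1]$ is a fixed limit computable number.
The next lemma provides the rigid strings used for padding.

\begin{lemma}
\label{lemma:ruler}
There are an alphabet~$\Gamma$, a symbol~$\bullet\in\Gamma$, and strings $R_1,R_2,\ldots\in\Gamma^*$, called \emph{rulers}, such that:
\begin{enumerate}
\item[(a)] $R_j$ contains exactly~$j$ occurrences of~$\bullet$, and~$|R_j|=j^{1/\gamma+o(1)}$;
\item[(b)] $R_j$ can be written in time~$O(|R_j|)$, and it can be decided in linear time whether a string is a ruler;
\item[(c)] the strings over~$\Gamma$ which are not rulers are accepted by a one-turn \pda.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a computable sequence of rationals in~$(0,1]$ converging to~$\gamma$.
We define a deterministic single-tape Turing machine that starts on the blank tape and works forever, in stages~$j=1,2,\ldots$.
It keeps~$j$ in binary, using~$\ell=\lfloor\log_2j\rfloor+1$ bits.
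In stage~$j$, it simulates the first~$\ell$ steps of the enumeration of the sequence and takes the last term~$g$ which has been completely written ($g=1$ if there is none).
It computes~$e=\lfloor(1/g-1)\ell\rfloor$ and counts in binary from~$0$ to~$2^e$.
Finally, it spends one step in a special state~$\bullet$.

When~$j$ grows, $g$ tends to~$\gamma$. Thus, stage~$j$ takes~$j^{1/\gamma-1+o(1)}$ steps, and~$\ell^{O(1)}$ cells have been visited when it ends.
We write a configuration as the contents of the cells visited so far, with the state inserted at the head position.
Let~$R_j=c_1\$c_2\$\cdots c_r\$$ be the list of all configurations up to the $j$th one in the state~$\bullet$.
Then
\[
|R_j|=\sum_{i=1}^j i^{1/\gamma-1+o(1)}=j^{1/\gamma+o(1)}\,,
\]
which gives~(a).

Each configuration is obtained from the previous one in time proportional to its length. To recognize a ruler, we generate the configurations and stop at the first disagreement with the input. This gives~(b).

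Item~(c) is the classical argument of Hartmanis~\cite{Har67}, in the form given in~\cite[Lemma~4]{Pig26}.
A wrong format, a wrong first configuration, or a last configuration without~$\bullet$ is detected by the finite control.
To detect that~$c_{i+1}$ is not the successor of~$c_i$, the \pda\ guesses~$i$ and a position in~$c_i$, stores the position in unary, and uses it to compare bounded windows of the two configurations.
\end{proof}

Let~$\Delta$ and~$\Phi$ be two further alphabets, which will be chosen in each application, and let~$\#$ be a new symbol. We suppose that~$\Gamma,\Delta,\Phi$ are pairwise disjoint, and we put~$\Theta=(\Gamma\setminus\{\bullet\})\cup\Delta$.

For~$v\in\Delta^+$, the \emph{padded string}~$\pad(v)\in\Theta^*$ is obtained from~$R_{|v|}$ by replacing the $i$th occurrence of~$\bullet$ with the $i$th letter of~$v$.
The \emph{payload}~$\pay(w)$ of any~$w\in\Theta^*$ is obtained by erasing the letters outside~$\Delta$.
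By Lemma~\ref{lemma:ruler}(a), for each~$\eta>0$:
\begin{equation}
\label{eq:pad}
|\pad(v)|=O(|v|^{1/\gamma+\eta})\qquad\mbox{and}\qquad|v|=O(|\pad(v)|^{\gamma+\eta})\,.
\end{equation}

\begin{definition}
Let~$h$ be the morphism which erases the letters of~$\Phi$.
A string~$z$ over~$\Theta\cup\Phi\cup\{\#\}$ is \emph{well formed} if~$h(z)=w_1\#w_2\#\cdots w_k\#$, where~$k\geq 3$ and~$w_1,\ldots,w_k\in\Theta^*$. The strings~$w_i$ are its \emph{blocks}.

A well-formed string is \emph{periodic} if all its blocks are equal to the same string, called its \emph{period}. It is \emph{valid} if, in addition, the period is a padded string.
The set of strings which are not valid is denoted by~$\Bad$.
\end{definition}

\begin{lemma}
\label{lemma:bad}
The language~$\Bad$ is linear.
\end{lemma}
\begin{proof}
A string is in~$\Bad$ if and only if it is not well formed, or its first block is not a padded string, or two consecutive blocks~$w,w'$ differ.
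A \pda\ guesses which case applies, ignoring the letters of~$\Phi$.
The first condition is regular.
The second one is checked by Lemma~\ref{lemma:ruler}(c), reading each letter of~$\Delta$ as~$\bullet$.
In the third case, $w\#$ and~$w'\#$ have different symbols in some position. The \pda\ stores this position in unary and compares the two symbols.
One turn suffices in all cases.
\end{proof}

\section{Graphs Without Mistakes}
\label{sec:periodic}

All the languages that we are going to define contain~$\Bad$.
Hence, the only difficult instances are those in which each walk from~$s$ to~$t$ has a valid label.
In this section we describe such instances.

\begin{example}
Let~$\Delta=\{0,1\}$. Take a path spelling~$R_j\#$ and replace each edge labeled~$\bullet$ by two parallel edges, labeled~$0$ and~$1$.
The resulting graph has~$j^{1/\gamma+o(1)}$ edges and spells~$2^j$ different padded strings, each followed by~$\#$.
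If three copies of it are joined in series, however, a walk can make different choices in different copies, and then its label is in~$\Bad$.
To avoid this, the graph has to remember the whole block in its vertices.\qed
\end{example}

In view of Section~\ref{sec:allpairs}, we consider a graph~$G$ with a source~$s$ and a \emph{set}~$T$ of targets.
A walk from~$s$ to a target is called \emph{accepting}.

Suppose that all accepting walks have well-formed labels.
We define a graph~$\LG$ with four \emph{layers}, whose vertices are pairs~$(p,i)$, with~$p$ a vertex of~$G$ and~$1\leq i\leq 4$.
Each edge of~$G$ from~$p$ to~$q$ gives the following edges, with the same label:
\begin{itemize}
\item if the label is in~$\Theta$, from~$(p,i)$ to~$(q,i)$, for~$i=1,2,3$;
\item if the label is in~$\Phi$, from~$(p,i)$ to~$(q,i)$, for~$i=1,2,3,4$;
\item if the label is~$\#$, from~$(p,i)$ to~$(q,i+1)$, for~$i=1,2,3$, and from~$(p,2)$ to~$(q,2)$.
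\end{itemize}
The source is~$(s,1)$ and the targets are the vertices~$(t,4)$ with~$t\in T$. We delete all the vertices which do not lie on an accepting walk.

The accepting walks of~$\LG$ correspond to those of~$G$. The first block is read in layer~$1$, the last one in layer~$3$, and the others in layer~$2$.
The vertices of layer~$2$ are called \emph{inner}. There are at most~$n$ of them.
An edge from layer~$1$ to layer~$2$ is an \emph{entry}, and an edge from layer~$2$ to layer~$3$ is an \emph{exit}.

\begin{lemma}
\label{lemma:marks}
Suppose that all accepting walks have periodic labels, and let~$W$ be the set of their periods. Then:
\begin{enumerate}
\item[(a)] For each vertex~$q$ in layer~$1$, the labels of all walks from the source to~$q$ have the same image under~$h$.
For each vertex~$q$ in layer~$3$ or~$4$, the same holds for the walks from~$q$ to the targets.
\item[(b)] For each inner vertex~$q$ there is a pair~$(w,i)$, called the \emph{mark} of~$q$, such that each accepting walk through~$q$ has period~$w$ and, whenever it is in~$q$, has read exactly~$i$ letters of the current block.
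\item[(c)] $\sum_{w\in W}(|w|+1)\leq n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let~$q$ be in layer~$1$ and fix a walk from~$q$ to a target. It reads the remaining part~$x'$ of the first block and, later, a whole block~$w$.
It can be appended to any walk from the source to~$q$. So the image~$x$ of the label of the latter satisfies~$xx'=w$, which determines~$x$.
The argument for layer~$3$ is symmetric. From layer~$4$, only letters of~$\Phi$ are read.

(b) Consider two visits to~$q$, by the same accepting walk or by different ones. Let~$w,w'$ be the periods, and let~$i,i'$ be the numbers of letters already read in the current blocks.
We join the part which precedes the first visit with the part which follows the second one.
The resulting accepting walk has first block~$w$ and last block~$w'$. Hence, $w=w'$.
The block containing the junction has length~$i+|w|-i'$. Hence, $i=i'$.

(c) An accepting walk with period~$w$ reads at least one whole block in layer~$2$. Therefore, each of the marks~$(w,0),\ldots,(w,|w|)$ belongs to some inner vertex.
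\end{proof}

The first component of the mark of~$q$ will be called the \emph{period of~$q$}.
We now show that this structure can be checked quickly.

\begin{theorem}
\label{th:test}
Given~$G$, $s$, and~$T$, it can be decided in time~$O(m)$ whether some accepting walk has its label in~$\Bad$.
If there is no such walk, then~$\LG$, the set~$W$, and the marks can be computed in the same time.
\end{theorem}
\begin{proof}
We perform a series of checks. As soon as one of them fails, we report that some label is in~$\Bad$.
First, by searching the product of~$G$ with a fixed finite automaton, we check that all accepting walks have well-formed labels. Then we build~$\LG$ and proceed as follows.
\begin{enumerate}
\item We search layer~$1$ from the source. To each vertex we attach the image under~$h$ of the label of the walk by which the vertex is discovered. These strings are represented by nodes of a trie, which also store their lengths.
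For each edge inside the layer, with label~$a$ and with~$x$ attached to its tail, we check that~$xh(a)$ is attached to its head.

\item Let~$W$ be the set of the strings attached to the tails of the entries. We check that~$\sum_{w\in W}(|w|+1)\leq n$. Only after this check do we write these strings out, giving an index to each of them.

\item We treat layers~$3$ and~$4$ as in Step~1, searching backwards from the targets and using a second trie, for reversed strings.
We also locate in this trie the string~$w\#$, for each~$w\in W$.

\item To the head of each entry whose tail carries~$w$, we give the mark~$(w,0)$. From these vertices we search layer~$2$, examining once each edge that leaves an inner vertex. Let~$(w,i)$ be the mark of its tail.
\begin{itemize}
\item If the label is in~$\Phi$, the head gets the mark~$(w,i)$.
\item If the label is in~$\Theta$, we check that it is the $(i+1)$th letter of~$w$, and the head gets the mark~$(w,i+1)$.
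\item If the label is~$\#$, we check that~$i=|w|$. If the head is inner, it gets the mark~$(w,0)$. Otherwise, we check that~$w\#$ was attached to the head in Step~3.
\end{itemize}
We also check that no vertex gets two different marks.

\item We check that each~$w\in W$ is a padded string, by Lemma~\ref{lemma:ruler}(b).
\end{enumerate}
If all accepting walks have valid labels then, by Lemma~\ref{lemma:marks}, all checks succeed.
Conversely, suppose that they succeed, and consider an accepting walk.
By Step~1, its first block is the string~$w$ attached to the tail of its entry.
By Steps~4 and~3, all its other blocks are equal to~$w$. By Step~5, its label is valid.

Since the alphabets are fixed, each edge is processed in constant time. The remaining work is linear in~$n$ and in the total length of the strings in~$W$, which is at most~$n$.
\end{proof}

\section{Exponents Between One and Two}
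\label{sec:linear}

In this section we present a linear language~$M_\gamma$ whose reachability problem takes time about~$mn^\gamma$.
Informally, the graph is free to contain any finite automaton, but this automaton can be run only on the payload of one padded string.

We take~$\Delta=\{0,1\}$ and~$\Phi=\{\bar0,\bar1\}$. For~$u\in\{0,1\}^*$, let~$\bar u$ be its copy over~$\Phi$. We define
\begin{eqnarray*}
\Match=\{x\,\#\,\bar u\,w\,\#\,y\,\#\,z&\mid&x,y\in(\Theta\cup\Phi)^*,\ z\in\Phi^*,\\
&&w\in\Theta^*,\mbox{ and }u=\pay(w)^R\,\}\,,
\end{eqnarray*}
and~$M_\gamma=\Bad\cup\Match$.

\begin{theorem}
\label{th:lin-up}
The language~$M_\gamma$ is linear. For each~$\eta>0$, $M_\gamma$-reachability has a combinatorial algorithm running in time~$O(mn^{\gamma+\eta})$.
\end{theorem}
\begin{proof}
A one-turn \pda\ accepts~$\Match$ by pushing~$\bar u$ and comparing it with the payload of~$w$. So~$M_\gamma$ is linear, by Lemma~\ref{lemma:bad}.

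Given an instance, we apply Theorem~\ref{th:test} with~$T=\{t\}$, and we answer positively if some label is in~$\Bad$.
Otherwise, all labels are valid.
An accepting walk with period~$w$ then has its label in~$\Match$ if and only if, after its entry, it reads~$\bar u$ for~$u=\pay(w)^R$, then reads only letters of~$\Theta$, and then takes an exit.

For~$w\in W$, let~$G_w$ be the subgraph of~$\LG$ induced by the inner vertices with period~$w$, and let~$s_w$ be its total number of vertices and edges.
We start from the set of the heads of the entries into~$G_w$ and update it, letter by letter, along~$\bar u$. Each letter costs~$O(s_w)$.
From the resulting set we search along the edges with labels in~$\Theta$, looking for the tail of an exit.
Since each vertex of~$\LG$ lies on an accepting walk, the search succeeds exactly when the required walk exists.

The subgraphs~$G_w$ are disjoint, so~$\sum_ws_w=O(m)$.
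By~(\ref{eq:pad}) and Lemma~\ref{lemma:marks}(c), $|u|=O(n^{\gamma+\eta})$. The bound follows.
\end{proof}

To obtain lower bounds, we embed the acceptance problem for nondeterministic finite automata.

\begin{lemma}
\label{lemma:nfa}
Let~$\cal N$ be a nondeterministic finite automaton over~$\{0,1\}$, without empty moves, having one initial and one final state. Let~$u\in\{0,1\}^+$.
By adding~$O(|u|^{1/\gamma+\eta})$ vertices and edges to the transition graph of~$\cal N$, we can build, in time linear in the size of the result, an instance of $M_\gamma$-reachability which is positive if and only if~$\cal N$ accepts~$u$.
\end{lemma}
\begin{proof}
Let~$w=\pad(u^R)$. We replace the labels of~$\cal N$ by their copies in~$\Phi$.
We add a path spelling~$w\#$ from a new vertex~$s$ to the initial state, and a path spelling~$w\#w\#$ from the final state to a new vertex~$t$.
The labels of the walks from~$s$ to~$t$ are the strings~$w\#\bar x\,w\#w\#$, with~$x$ accepted by~$\cal N$.
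All of them are valid, and such a string is in~$\Match$ if and only if~$x=u$.
The bounds follow from~(\ref{eq:pad}) and Lemma~\ref{lemma:ruler}(b).
\end{proof}

The automata in the next proof are unbalanced versions of known ones: see~\cite{BI16} for orthogonal vectors and~\cite{PS20} for triangles.

\begin{theorem}
\label{th:lin-low}
Let~$0<\eta<\gamma$.
\begin{enumerate}
\item[(a)] Under the Orthogonal Vectors hypothesis, no algorithm solves $M_\gamma$-reachability in time~$O(m^{1+\gamma-\eta})$.
\item[(b)] Under the Triangle hypothesis, no combinatorial algorithm solves it in time~$O(n^{2+\gamma-\eta})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let~$A,B\subseteq\{0,1\}^d$ be sets of~$N$ vectors.
We build an automaton~$\cal N$ with initial state~$p$ and final state~$r$.
At each of these two states there is a cycle of~$d$ steps, reading arbitrary letters.
For each~$b\in B$ there is a path of~$d$ steps from~$p$ to~$r$, whose $i$th step reads~$0$, and also reads~$1$ if~$b_i=0$.
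This automaton has~$O(Nd)$ transitions. It accepts a concatenation of vectors if and only if one of them is orthogonal to some vector of~$B$.

We split~$A$ into~$O(N^{1-\gamma})$ groups of at most~$\lceil N^\gamma\rceil$ vectors.
For each group we apply Lemma~\ref{lemma:nfa}, with~$\eta/4$ in place of~$\eta$, to the concatenation of its vectors.
Each resulting instance has~$O(N^{1+\eta/4}d^{O(1)})$ edges.
With the supposed algorithm, all these instances are built and solved in time
\[
O\bigl(N^{1-\gamma}\cdot N^{(1+\eta/4)(1+\gamma-\eta)}d^{O(1)}\bigr)=O\bigl(N^{2-\eta/2}d^{O(1)}\bigr)\,,
\]
contrary to the hypothesis.

(b) Given an undirected graph with a set~$V$ of~$N$ vertices, we split~$V$ into~$O(N^{1-\gamma})$ groups of size at most~$\lceil N^\gamma\rceil$.
For a group~$\{u_1,\ldots,u_g\}$ we build an automaton in which all transitions read~$0$.
It has two chains~$p_1\to\cdots\to p_g$ and~$r_1\to\cdots\to r_g$, and two states~$x',x''$ for each~$x\in V$.
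We add the transitions~$p_i\to x'$ and~$x''\to r_i$ when~$x$ is adjacent to~$u_i$, and~$x'\to y''$ when~$x$ is adjacent to~$y$.
The initial state is~$p_1$ and the final state is~$r_g$.

A computation that leaves the first chain in~$p_i$ and enters the second one in~$r_j$ has length~$g+2+i-j$.
Hence, $0^{g+2}$ is accepted if and only if some vertex of the group lies on a triangle.
Lemma~\ref{lemma:nfa} gives an instance with~$O(N^{1+\eta/4})$ vertices.
So the supposed algorithm detects triangles in time
\[
O\bigl(N^{1-\gamma}\cdot N^{(1+\eta/4)(2+\gamma-\eta)}\bigr)=O\bigl(N^{3-\eta/4}\bigr)\,,
\]
contrary to the hypothesis.
\end{proof}

By Theorem~\ref{th:known}, the sparse exponent of a linear language is at most~$2$, and for regular languages it is~$1$.
Theorems~\ref{th:lin-up} and~\ref{th:lin-low} give the values in between:

\begin{corollary}
\label{cor:linear}
Under the Orthogonal Vectors hypothesis, $\sigma(M_\gamma)=1+\gamma$.
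Hence, each limit computable number in~$[1,2]$ is the sparse exponent of a linear language.
\end{corollary}

In particular, under this hypothesis there are linear languages whose exponents are~$3/2$, $\sqrt2$, $\pi/2$, or a noncomputable real.

\section{A Dense Hierarchy}
\label{sec:hierarchy}

We now start from an arbitrary context-free language~$L\subseteq\Sigma^*$ and build a language~$L_\gamma$ whose exponent is that of~$L$ multiplied by~$\gamma$.
This time the payload describes a whole instance of $L$-reachability.
The \pda, rather than the input graph, chooses a walk in that instance, taking one edge from each block.

We take~$\Phi=\emptyset$ and~$\Delta=\Sigma\cup\{0,1,\langle,\rangle\}$, renaming letters if necessary to keep the alphabets disjoint.
Each string~$v\in\Delta^*$ describes a graph~$H(v)$, whose vertices are binary strings.
Namely, each factor~$\langle x\,a\,y\rangle$ of~$v$, with~$x,y\in\{0,1\}^+$ and~$a\in\Sigma$, gives an edge from~$x^R$ to~$y$ labeled~$a$.
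This graph has at most~$|v|$ edges and can be built in time~$O(|v|)$, using a trie to number the vertices.

Let~$\lambda(v)$ be the least length of a walk in~$H(v)$ from the vertex~$0$ to the vertex~$1$ with label in~$L$. If there is no such walk, then~$\lambda(v)=\infty$.

\begin{example}
The string~$v=\langle0\,a\,10\rangle\langle01\,b\,1\rangle$ describes an edge labeled~$a$ from~$0$ to~$10$, and an edge labeled~$b$ from~$10$ to~$1$.
So~$\lambda(v)=2$ if~$ab\in L$, and~$\lambda(v)=\infty$ otherwise.
A \pda\ reading two copies of~$v$ can push~$10$ in the first copy and pop it against~$01$ in the second one.\qed
\end{example}

Let~$\Walk$ be the set of strings~$w_1\#\cdots w_\ell\#$, with~$\ell\geq1$ and~$w_i\in\Theta^*$, for which a factor~$\langle x_ia_iy_i\rangle$ as above can be chosen in each~$\pay(w_i)$ in such a way that
\[
x_1=0,\qquad x_{i+1}=y_i^R\ \mbox{ for }1\leq i<\ell,\qquad y_\ell=1,\qquad a_1\cdots a_\ell\in L\,.
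\]

One difficulty remains. The input graph might allow only a bounded number of blocks. We would then have to decide whether~$H(v)$ has a \emph{short} walk with label in~$L$, which could be harder than $L$-reachability.
We deal with this by demanding so many additional blocks that, in the bounded case, the graph is large enough to pay for a slow algorithm.
To this end, let~$\Wait_0=\Theta^*\#$ and
\[
\Wait_{i+1}=\{w\,\#\,z_1z_2\cdots z_{|w|}\mid w\in\Theta^*,\ z_1,\ldots,z_{|w|}\in\Wait_i\}\,.
\]
Finally, we define
\[
\Hard=\Walk\cdot\Wait_5\cdot(\Theta^*\#)^*\qquad\mbox{and}\qquad L_\gamma=\Bad\cup\Hard\,.
\]

\begin{lemma}
\label{lemma:hard}
The language~$L_\gamma$ is context free.
For~$w\in\Theta^*$ and~$k\geq0$, the string~$(w\#)^k$ belongs to~$\Hard$ if and only if~$k\geq\kappa(w)$, where
\[
\kappa(w)=\lambda(\pay(w))+1+|w|+\cdots+|w|^5\,.
\]
\end{lemma}
\begin{proof}
A \pda\ for~$\Walk$ guesses one factor in each block and simulates a \pda\ for~$L$ on the letters~$a_i$.
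After processing~$a_i$, for~$i<\ell$, it pushes a separator and~$y_i$ on top of the simulated store. It removes them while checking~$x_{i+1}$.
The conditions on~$x_1$ and~$y_\ell$ are checked by the finite control.
The language~$\Wait_{i+1}$ is obtained by substituting~$\Wait_i$ for a new letter~$c$ in the linear language~$\{w\#c^{|w|}\mid w\in\Theta^*\}$.
Together with Lemma~\ref{lemma:bad}, this proves the first statement.

Each of the three factors in the definition of~$\Hard$ consists of whole blocks.
By definition, $(w\#)^\ell\in\Walk$ if and only if~$H(\pay(w))$ has a walk of length~$\ell$ from~$0$ to~$1$ with label in~$L$.
By induction on~$i$, $(w\#)^j\in\Wait_i$ if and only if~$j=1+|w|+\cdots+|w|^i$.
The second statement follows.
\end{proof}

The slow algorithm is the following one.

\begin{lemma}
\label{lemma:short}
Given~$v\in\Delta^+$ and an integer~$b\geq1$, we can compute~$\lambda(v)$, or establish that it exceeds~$b$, with~$O(|v|^5)$ operations on integers bounded by~$2b$.
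\end{lemma}
\begin{proof}
Fix a grammar in Chomsky normal form for the nonempty strings of~$L$.
For each variable~$X$ and vertices~$p,q$ of~$H(v)$, we compute the least length~$d(p,X,q)$ of a walk from~$p$ to~$q$ whose label is generated by~$X$. Values greater than~$b$ are treated as infinite.

Initially, the value is~$1$ for the triples given by an edge and a production~$X\to a$, and it is infinite for the others.
In one round, for each production~$X\to YZ$ and all vertices~$p,r,q$, we lower~$d(p,X,q)$ to~$d(p,Y,r)+d(r,Z,q)$ if this is smaller. A round takes~$O(|v|^3)$ operations.
In a derivation tree of a shortest walk, no triple is repeated along a branch. Hence, $O(|v|^2)$ rounds are enough.
\end{proof}

We can now bound the complexity of~$L_\gamma$ from above.

\begin{theorem}
\label{th:up}
If $L$-reachability is solvable in time~$O(m^\alpha)$, with~$\alpha\geq1$, then $L_\gamma$-reachability is solvable in time~$O(m+n^{\gamma\alpha+\eta})$, for each~$\eta>0$.
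\end{theorem}
\begin{proof}
We apply Theorem~\ref{th:test} with~$T=\{t\}$, and we answer positively if some label is in~$\Bad$.
Otherwise, we continue with the following procedure. We describe it for an arbitrary set~$T$ such that all accepting walks have valid labels.

For an inner vertex~$q$, let~$c(q)$ be the supremum of the number of symbols~$\#$ on the walks in~$\LG$ from the source to~$q$.
Since~$\Phi=\emptyset$, Lemma~\ref{lemma:marks} implies that each cycle of~$\LG$ lies in layer~$2$ and contains~$\#$.
So~$c(q)=\infty$ if and only if~$q$ is reachable from a cycle, and the finite values are weights of longest paths in an acyclic graph.
All the values are computed in time~$O(m)$, by topological sorting.

Consider an exit whose tail~$q$ has period~$w$. We call it \emph{winning} if~$\kappa(w)$ is finite and~$\kappa(w)\leq c(q)+2$.
However we continue from the exit to a target, the labels of the resulting accepting walks have the form~$(w\#)^k$, and the supremum of the possible values of~$k$ is~$c(q)+2$.
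By Lemma~\ref{lemma:hard}, a target~$t\in T$ is therefore reached from~$s$ with a label in~$L_\gamma$ if and only if~$(t,4)$ is reachable from the head of a winning exit.

To decide whether an exit is winning, we distinguish three cases.
\begin{enumerate}
\item If~$c(q)=\infty$, it is winning if and only if~$\lambda(\pay(w))$ is finite. We decide this by running the algorithm for~$L$ on~$H(\pay(w))$.
\item If~$c(q)+2<|w|^5$, it is not winning.
\item Otherwise, $c(q)$ is finite and~$|w|^5\leq c(q)+2$. We apply Lemma~\ref{lemma:short} to~$\pay(w)$, with~$b=n+2$.
\end{enumerate}
The computations in Cases~1 and~3 are made at most once for each~$w\in W$.

Let~$n_w\geq1$ be the number of inner vertices with period~$w$.
If~$c(q)$ is finite, then a walk from the source to~$q$ repeats no vertex, and each~$\#$ on it leads to an inner vertex with period~$w$. Hence, $c(q)\leq n_w$.
This shows that the bound~$b=n+2$ is sufficient in Case~3, and that this case costs~$O(|w|^5)=O(n_w)$. Its total cost is~$O(n)$.

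By~(\ref{eq:pad}), Case~1 costs~$O(|\pay(w)|^\alpha)=O(|w|^{\gamma\alpha+\eta})$.
Since the lengths of the strings in~$W$ sum to at most~$n$, its total cost is~$O(n+n^{\gamma\alpha+\eta})$.
All the remaining work takes time~$O(m)$.
\end{proof}

The converse reduction needs only very simple graphs.

\begin{theorem}
\label{th:low}
If $L_\gamma$-reachability is solvable in time~$O(n^\beta)$, with~$\beta\geq1$, on graphs having~$m=n$, then $L$-reachability is solvable in time~$O(m^{\beta/\gamma+\eta})$, for each~$\eta>0$.
\end{theorem}
\begin{proof}
Consider an instance of $L$-reachability with~$m$ edges.
We examine the empty walk separately. Then we replace the source by a new vertex, which has copies of the outgoing edges of the old source.
We name the source~$0$, the target~$1$, and the other vertices by distinct binary strings of length~$O(\log m)$.
By listing the edges, we obtain a string~$v$ of length~$O(m\log m)$ such that the instance is positive if and only if~$\lambda(v)$ is finite.

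Let~$w=\pad(v)$. We build a path spelling~$(w\#)^3$ from a vertex~$s$ to a vertex~$t$, and we attach to~$t$ a cycle spelling~$w\#$.
This graph has~$4(|w|+1)$ vertices and as many edges.
The labels of the walks from~$s$ to~$t$ are the strings~$(w\#)^k$ with~$k\geq3$, which are valid.
By Lemma~\ref{lemma:hard}, one of them is in~$L_\gamma$ if and only if~$\lambda(v)$ is finite.
Building and solving this instance takes time~$O(|w|^\beta)$, which is~$O(m^{\beta/\gamma+\eta})$ by~(\ref{eq:pad}).
\end{proof}

Putting the two bounds together, we reach the main result:

\begin{theorem}
\label{th:main}
For each context-free language~$L$ and each limit computable $\gamma\in(0,1]$, there is a context-free language~$L_\gamma$ such that
\[
\sigma(L_\gamma)=\max(1,\gamma\,\sigma(L))\qquad\mbox{and}\qquad\delta(L_\gamma)=\max(2,\gamma\,\sigma(L))\,.
\]
\end{theorem}
\begin{proof}
For the upper bounds, we apply Theorem~\ref{th:up} with~$\alpha$ arbitrarily close to~$\sigma(L)$, recalling that~$n\leq2m$ and~$m=O(n^2)$.
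For the lower bounds, suppose that $L_\gamma$-reachability is solvable in time~$O(m^\beta)$ or~$O(n^\beta)$, with~$\beta\geq1$.
Then Theorem~\ref{th:low} gives~$\sigma(L)\leq\beta/\gamma$, namely~$\beta\geq\gamma\,\sigma(L)$.
\end{proof}

Let~$\sigma^*$ be the supremum of the sparse exponents of all context-free languages. We have~$\sigma^*\leq3$ and, under the Orthogonal Vectors hypothesis, $\sigma^*\geq2$.

\begin{corollary}
\label{cor:dense}
The sparse exponents of context-free languages form a dense subset of~$[1,\sigma^*]$.
If~$\sigma^*>2$, then each nonempty open subinterval of~$[2,\sigma^*]$ contains a dense exponent.
\end{corollary}
\begin{proof}
Given~$1\leq a<b\leq\sigma^*$, choose~$L$ with~$\sigma(L)>a$, and a rational~$\gamma\in(0,1]$ with~$a<\gamma\,\sigma(L)<b$. Then apply Theorem~\ref{th:main}.
\end{proof}

For combinatorial algorithms, which are the subject of the question in~\cite{KD23}, we can name the values throughout the range.

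\begin{corollary}
\label{cor:comb}
For each limit computable~$\alpha\in(1,3]$ there is a context-free language whose reachability problem has a combinatorial algorithm running in time~$O(m+n^{\alpha+\eta})$, for each~$\eta>0$.
Under the Clique hypothesis, this problem has no combinatorial algorithm running in time~$O(n^\beta)$ with~$\beta<\alpha$, even on graphs with~$m=n$.
\end{corollary}
\begin{proof}
Take~$L=D_2$ and~$\gamma=\alpha/3$.
The upper bound follows from Theorems~\ref{th:known} and~\ref{th:up}.
For the lower bound we may suppose~$\beta\geq1$. Since~$\beta/\gamma<3$, Theorem~\ref{th:low} would give a combinatorial algorithm for~$D_2$ that Theorem~\ref{th:known} excludes.
\end{proof}

Thus, under the Clique hypothesis, combinatorial algorithms exhibit each limit computable exponent in~$(1,3]$ with respect to~$m$, and each one in~$[2,3]$ with respect to~$n$.

\section{Even for All Pairs}
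\label{sec:allpairs}

In this section we show that, when its exponent is at least~$2$, the language~$L_\gamma$ keeps it in the all-pairs problem on sparse graphs.
The main point is that the expensive calls can be shared among all the sources.

\begin{theorem}
\label{th:ap}
If $L$-reachability is solvable in time~$O(m^\alpha)$, with~$\alpha\geq1$, then all-pairs $L_\gamma$-reachability is solvable in time~$O(nm+n^{\gamma\alpha+\eta})$, for each~$\eta>0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:bad} and Theorem~\ref{th:known}, in time~$O(nm)$ we find all the pairs joined by a walk with label in~$\Bad$. They belong to the output.
For each vertex~$s$, let~$T_s$ be the set of vertices~$t$ such that~$(s,t)$ is not one of these pairs.
All walks from~$s$ to~$T_s$ have valid labels.
So we can apply Theorem~\ref{th:test} and the procedure in the proof of Theorem~\ref{th:up}, which gives the answers for all~$t\in T_s$.
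Apart from the calls to the algorithm for~$L$, this takes time~$O(m)$ for each source.

We store the results of those calls in a trie indexed by the period, so that no call is repeated. Consulting the trie costs~$O(n)$ for each source.
It remains to prove that the periods on which a call is made, over all the sources, have total length at most~$n$.

If a call is made on~$w$ for the source~$s$, then the corresponding graph~$\LG$ has a cycle through inner vertices with period~$w$.
This cycle meets all the marks~$(w,0),\ldots,(w,|w|)$.
Hence, it projects onto a closed walk of~$G$ which lies in a strongly connected component~$C$ with more than~$|w|$ vertices.
Two rounds of this closed walk spell a string with the factor~$\#w\#$.

Suppose that a period~$w'$, possibly for another source, leads in this way to the same component~$C$.
Then some walk from~$s$ to~$T_s$ passes through~$C$ and spells both~$\#w\#$ and~$\#w'\#$. Its label is valid, so~$w=w'$.
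Therefore, different periods correspond to different components, and their total length is at most~$n$.
As in Theorem~\ref{th:up}, the calls cost~$O(n+n^{\gamma\alpha+\eta})$ altogether.
\end{proof}

An all-pairs algorithm also solves the problem for a single pair. So, for the languages of Corollary~\ref{cor:comb}, we obtain:

\begin{corollary}
For each limit computable~$\alpha\in[2,3]$ there is a context-free language whose all-pairs reachability problem has a combinatorial algorithm running in time~$O(m^{\alpha+\eta})$, for each~$\eta>0$.
Under the Clique hypothesis, it has none running in time~$O(m^\beta)$ with~$\beta<\alpha$.
\end{corollary}

This agrees with the dichotomy in~\cite{KD23}, which is stated in terms of~$n$: on dense graphs the term~$nm$ in Theorem~\ref{th:ap} is already cubic.

\section{Concluding Remarks}
\label{sec:conclu}

We have shown that the exponents of context-free reachability problems leave no gaps below their supremum.
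In particular, unless all of them are equal to~$1$, no classification into finitely many running times exists.
Our results give no unconditional superlinear lower bound, and they do not determine~$\sigma^*$.

\smallskip

The constructions depend on nondeterminism in the \pda. The input must not reveal whether it is accepted because of a mistake or because of the expensive test, since otherwise a graph could ask for the expensive test alone.
We do not know whether deterministic or unambiguous context-free languages also have a dense set of exponents. A finite classification is still conceivable for these families.

\smallskip

A last question concerns the two exponents of the same language. They always satisfy~$\sigma(L)\leq\delta(L)\leq2\sigma(L)$, while Theorem~\ref{th:main} produces only languages with~$\delta=\max(2,\sigma)$.
It would be interesting to describe all the pairs that occur and, more generally, the possible running times as functions of both~$n$ and~$m$.

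\end{document}
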